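\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\bartheta}{\bar{\vartheta}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\title{Quantum Colorings Far from the Lov\'{a}sz Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum coloring of a graph $X$ is an entangled strategy that always wins the coloring game on $X$. Man\v{c}inska and Roberson proved that such a strategy needs at least $\vartheta(\overline{X})$ colors. We determine the exponent of the worst-case gap in this bound. We construct graphs on $n$ vertices with $\vartheta(\overline{X}) \le 2^{O((\log n)^{3/4})}$ whose quantum chromatic number is at least $n/2^{O((\log n)^{3/4})}$, even for commuting operator strategies. The ratio is $n^{1-o(1)}$, whereas the largest ratio we know of from earlier work has order $n^{1/4}$. The same graphs have Lov\'{a}sz theta number $n^{1-o(1)}$, while their quantum independence number, entanglement-assisted Shannon capacity, real Haemers bound and inertia bound are all $n^{o(1)}$. As an application, we obtain two channels of entanglement-assisted zero-error capacity $n^{o(1)}$ which together transmit $n$ messages in a single use without entanglement.
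\end{abstract}

\tableofcontents

\section{Introduction}

In the $k$-coloring game on a graph $X$, two separated players each receive a vertex and each name one of $k$ colors. Equal vertices must get equal colors, and adjacent vertices must get different ones. The least $k$ for which entangled players can always succeed is the quantum chromatic number $\chi_q(X)$. Man\v{c}inska and Roberson \cite{MR} placed this game in a theory of quantum homomorphisms and showed that these preserve the order of $\bartheta(X) := \vartheta(\overline{X})$, where $\vartheta$ is the Lov\'{a}sz theta number \cite{Lov}. This gave their main result on colorings, together with a bound on the quantum independence number:
\begin{equation}\label{eq:MR}
\bartheta(X) \le \chi_q(X), \qquad \alpha_q(X) \le \vartheta(X).
\end{equation}
The projective rank $\xi_f(X)$ lies between the two sides of the first inequality \cite{MR}. The entanglement-assisted Shannon capacity $\Theta^*(X)$ lies between the two sides of the second \cite{Beigi,DSW,MR}. We ask how far apart the two sides can be for a graph on $n$ vertices.

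For the classical parameters $\chi$ and $\alpha$, Feige \cite{Feige} proved that the ratio can be $n^{1-o(1)}$. Linz \cite{Linz} gave explicit graphs with $\vartheta/\alpha \ge n^{1-\eps}$, using the rank bound of Haemers \cite{Haemers} over a finite field. These arguments do not constrain entangled players. Entanglement can reduce the number of colors exponentially (see \cite{MR}), and it can beat the rank bound over a finite field \cite{LMMOR}. Indeed, on the orthogonality graphs $\Omega_{4m}$, where $\chi$ is exponentially larger than $\bartheta$, the first inequality in (\ref{eq:MR}) is an equality \cite{MR}.

Two bounds from real linear algebra do survive entanglement. Li and Zuiddam \cite{LZ} showed this for the real and complex Haemers bounds, and Gao, Gribling and Li \cite{GGL} extended their result to commuting operator strategies. Elphick and Wocjan \cite{EW,WE} showed it for the inertia bound. Ihringer \cite{Ihringer} exhibited graphs from an association scheme with $\vartheta = \Omega(n^{3/4})$ and inertia bound $O(n^{1/2})$. They give a ratio $\Omega(n^{1/4})$ in both inequalities of (\ref{eq:MR}), which is the largest we are aware of in the literature. Very recently, a bound based on the trace norm was used to show that $\Theta^*$ can also be smaller than $\vartheta$ \cite{Trace}.

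We show that the correct exponent in all of these problems is $1$. For every $n$ we construct a graph $X$ on $n$ vertices such that, with $k = 2^{O((\log n)^{3/4})}$,
\[
\bartheta(X) \le k, \qquad \chi_q(X) \ge \xi_f(X) \ge \frac{n}{k}, \qquad \alpha_q(X) \le \Theta^*(X) \le k, \qquad \vartheta(X) \ge \frac{n}{k}.
\]
The new ingredient is Theorem~\ref{thm:main}. It produces graphs for which $\bartheta$ and the Haemers bound \emph{over the reals} are both $n^{o(1)}$.

The construction starts from an identity that writes the indicator of a point as a signed sum of indicators of larger subspaces, up to an error term. The support of the error defines a graph with small $\bartheta$. We apply this identity repeatedly, in randomly chosen directions, until only subspaces of small codimension remain. This gives a matrix of low rank, at the price of a large number of error terms. Handling the error terms one at a time would multiply their theta numbers and give nothing. We show that this product can be truncated to a small family of terms without losing any of the cancellation we need.

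\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} recalls the parameters involved. In Section~\ref{sec:signed} we describe the kind of low-rank matrix that we will build, and we show that it bounds $\chi_q$ from below and $\Theta^*$ from above. The ideas in that section are known. Section~\ref{sec:construction} contains the construction, and Section~\ref{sec:theta} bounds $\bartheta$ for the resulting graphs. In Section~\ref{sec:parameters} we derive the separations above, extend them to the theta numbers of Schrijver and Szegedy, and apply them to pairs of channels.

\subsection{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $x \sim y$ for adjacent vertices and $x \simeq y$ for vertices that are adjacent or equal. We use $[m] = \{1,\ldots,m\}$, and $\log$ is to base $2$. The indicator function of a set $U$ is $\one_U$, and the all-ones matrix is $J$. We write $M \succeq M'$ if $M - M'$ is positive semidefinite, and $\|M\|_1$ for the sum of the singular values of $M$. A matrix $B$ indexed by $V(X)$ \emph{fits} $X$ if $B_{xx} = 1$ for all $x$ and $B_{xy} = 0$ whenever $x \not\simeq y$. The \emph{Haemers bound} of $X$ over a field is the least rank of a matrix over that field which fits $X$.

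\paragraph{Theta numbers.}
We use the standard formulations
\begin{align}
\bartheta(X) &= \min\{\lambda : M \succeq J,\ M_{xx} = \lambda \text{ for all } x,\ M_{xy} = 0 \text{ for } x \sim y\}, \label{eq:bartheta}\\
\vartheta(X) &= \max\{\tr(JY) : Y \succeq 0,\ \tr Y = 1,\ Y_{xy} = 0 \text{ for } x \sim y\}, \label{eq:theta}
\end{align}
where $M$ and $Y$ are real and symmetric. Taking $Y = M/(\lambda|V(X)|)$ shows that
\begin{equation}\label{eq:product}
\vartheta(X)\,\bartheta(X) \ge |V(X)|.
\end{equation}
We call a real function $\varphi$ on a finite abelian group \emph{positive semidefinite} if the matrix $(\varphi(x-y))_{x,y}$ is symmetric and positive semidefinite. This property is preserved by sums and, by the Schur product theorem, by pointwise products. It is preserved by composition with a group homomorphism. It is also preserved when a function on a subgroup is extended by zero, since the new matrix has one diagonal block for each coset.

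\paragraph{Quantum parameters.}
By \cite{MR}, $\chi_q(X) \le k$ if and only if there are projectors $E_{xi}$, for $x \in V(X)$ and $i \in [k]$, on a nonzero finite-dimensional space such that
\begin{equation}\label{eq:coloring}
\sum_{i \in [k]} E_{xi} = I \ \text{ for all } x, \qquad E_{xi}E_{yi} = 0 \ \text{ for all } i \text{ and all } x \sim y.
\end{equation}
The commuting operator version $\chi_{qc}(X) \le \chi_q(X)$ is characterized in the same way, with projectors from any von Neumann algebra that has a faithful normal tracial state \cite{PSSTW}. The projective rank $\xi_f(X)$ is the infimum of $d/r$ over all assignments of $d \times d$ projectors $P_x$ of rank $r \ge 1$ with $P_xP_y = 0$ for $x \sim y$.

Let $c_0^*(X)$ be the largest number of messages that can be sent without error by one use of a channel with confusability graph $X$, assisted by a finite-dimensional entangled state. If $m$ messages can be sent, then the receiver's unnormalized residual states form positive semidefinite matrices $\beta_{ix}$, for $i \in [m]$ and $x \in V(X)$, with
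\begin{equation}\label{eq:betas}
\sum_{x} \beta_{ix} = \rho \ \text{ for all } i, \qquad \beta_{ix}\beta_{jy} = 0 \ \text{ for } i \ne j \text{ and } x \simeq y,
\end{equation}
where $\rho$ is a fixed matrix of trace one (see \cite{CLMW} and \cite[Section~5]{MR}). Writing $\boxtimes$ for the strong product, we put $\Theta^*(X) = \sup_{\ell} c_0^*(X^{\boxtimes \ell})^{1/\ell}$. We will use the inequalities
\begin{equation}\label{eq:chain}
\bartheta(X) \le \xi_f(X) \le \chi_q(X), \qquad \alpha_q(X) \le c_0^*(X) \le \Theta^*(X) \le \vartheta(X).
\end{equation}
The last is from \cite{Beigi,DSW}, and the others can be found in \cite{MR}.

\section{Signed Representations}\label{sec:signed}

The fitting matrices that we construct are signed sums of equivalence relations. We give this structure a name.

\begin{definition}
A \emph{signed representation} of a graph $X$ consists of maps $g_1,\ldots,g_N : V(X) \to [Q]$ and signs $\eps_1,\ldots,\eps_N \in \{1,-1\}$ such that the matrix
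\[
B_{xy} = \sum_{j \,:\, g_j(x) = g_j(y)} \eps_j
\]
fits $X$. The \emph{value} of the representation is $N^2Q$.
\end{definition}

The matrix $B$ is symmetric and has integer entries. Over any field it is a sum of $N$ matrices of rank at most $Q$, so its rank is at most the value. A signed representation of $X$ restricts to one of the same value on every induced subgraph.

\subsection{Relation to Quantum Colorings}

The following is a form of the quantum rank bound of \cite{LZ,GGL}. We include its short proof.

\begin{lemma}\label{lem:rank}
If $X$ has $n$ vertices and a complex matrix $B$ fits $X$, then $\xi_f(X)$ and $\chi_{qc}(X)$ are both at least $n/\rk(B)$.
\end{lemma}

\begin{proof}
Let $\mathcal{M}$ be a von Neumann algebra with a faithful normal tracial state $\tau$, for instance a matrix algebra with its normalized trace. Let $P_x \in \mathcal{M}$ be projectors with $P_xP_y = 0$ for $x \sim y$. We claim that
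\begin{equation}\label{eq:packing}
\sum_x \tau(P_x) \le \rk(B).
\end{equation}
Let $P$ be the $n \times n$ diagonal matrix over $\mathcal{M}$ with entries $P_x$. The $(x,y)$ entry of $P(B \otimes I)P$ is $B_{xy}P_xP_y$, so $P(B \otimes I)P = P$. If $\Pi$ projects onto the column space of $B$, it follows that $P(\Pi \otimes I)$ has range projection $P$. The range projection of its adjoint is at most $\Pi \otimes I$. By the polar decomposition, these two range projections have the same value under $\tr \otimes\, \tau$. This proves (\ref{eq:packing}).

For $d \times d$ projectors of rank $r$, inequality (\ref{eq:packing}) reads $nr/d \le \rk(B)$, which is the bound on $\xi_f$. Given projectors as in (\ref{eq:coloring}), we apply (\ref{eq:packing}) to each color and add the results to get $n \le k \rk(B)$.
\end{proof}

\subsection{Relation to Zero-Error Capacity}

To bound $\Theta^*$ we replace rank by the trace norm of a Hermitian form. This idea comes from \cite{Trace}. We prove the version we need, beginning with a fact about matrices.

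\begin{lemma}\label{lem:tracenorm}
Let $T$ be a Hermitian matrix, and let $v_1,\ldots,v_m$ be vectors of norm at most $1$ with $v_i^*Tv_j = 0$ for $i \ne j$. Then $\sum_i |v_i^*Tv_i| \le \|T\|_1$.
\end{lemma}

\begin{proof}
Put $\lambda_i = |v_i^*Tv_i|$. After discarding and reordering vectors, we may assume that $\lambda_1 \ge \cdots \ge \lambda_m > 0$. The vectors are then linearly independent. Let $s_1 \ge s_2 \ge \cdots$ be the singular values of $T$.

For $\ell \le m$, factor the matrix with columns $v_1,\ldots,v_\ell$ as $UR$, where $U$ has orthonormal columns and $R$ is square. Hadamard's inequality gives $|\det R| \le 1$. Hence
\[
\lambda_1 \cdots \lambda_\ell = |\det(R^*U^*TUR)| \le |\det(U^*TU)| \le s_1 \cdots s_\ell.
\]
With $\lambda_{m+1} = 0$, summation by parts now gives
\[
\sum_{i \le m} (s_i - \lambda_i) \ge \sum_{i \le m} \lambda_i \ln\frac{s_i}{\lambda_i} = \sum_{\ell \le m} (\lambda_\ell - \lambda_{\ell+1}) \ln\frac{s_1 \cdots s_\ell}{\lambda_1 \cdots \lambda_\ell} \ge 0. \qedhere
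\]
\end{proof}

\begin{lemma}\label{lem:capacity}
If $X$ has a signed representation of value $\gamma$, then $\Theta^*(X) \le \gamma$.
\end{lemma}

\begin{proof}
Writing $e_j$ for standard basis vectors, let
\[
u_x = \frac{1}{\sqrt{N}} \sum_{j \in [N]} e_j \otimes e_{g_j(x)}, \qquad S = N \operatorname{diag}(\eps_1,\ldots,\eps_N) \otimes I_Q.
\]
The $u_x$ are unit vectors, $S$ is Hermitian with $\|S\|_1 = \gamma$, and the matrix $B_{xy} = u_x^*Su_y$ fits $X$. Tensor products give objects with the same properties for $X^{\boxtimes \ell}$, with $\gamma^\ell$ in place of $\gamma$. It therefore suffices to deduce $c_0^*(X) \le \|S\|_1$ from these properties.

Take matrices as in (\ref{eq:betas}). Restricting to the range of $\rho$, we may assume that $\rho$ is invertible. The positive semidefinite matrices $F_{ix} = \rho^{-1/2}\beta_{ix}\rho^{-1/2}$ satisfy $\sum_x F_{ix} = I$, and $F_{ix}\rho F_{jy} = 0$ for $i \ne j$ and $x \simeq y$. Define
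\[
T = S \otimes \rho, \qquad R_i = \sum_x u_xu_x^* \otimes F_{ix}.
\]
Then $I \succeq R_i \succeq 0$ and $\tr(R_iT) = \sum_x B_{xx}\tr(\beta_{ix}) = 1$. For $i \ne j$ we have
\[
R_iTR_j = \sum_{x,y} B_{xy}\, u_xu_y^* \otimes F_{ix}\rho F_{jy} = 0.
\]
Since $R_i^{1/2}$ and $R_i$ have the same range, also $R_i^{1/2}TR_j^{1/2} = 0$.

For each $i$, choose an orthonormal eigenbasis $(f_{ia})_a$ of $R_i^{1/2}TR_i^{1/2}$ and put $v_{ia} = R_i^{1/2}f_{ia}$. The whole family $(v_{ia})$ satisfies the hypotheses of Lemma~\ref{lem:tracenorm}. Thus
\[
m = \sum_i \tr(R_iT) = \sum_{i,a} v_{ia}^*Tv_{ia} \le \|T\|_1 = \|S\|_1. \qedhere
\]
\end{proof}

\section{The Construction}\label{sec:construction}

Throughout this section and the next, we fix integers $c \ge 4$ and $t \ge 106$, and we set
\[
b = 35c, \qquad q = 2^{ct}, \qquad V = \F_q^{ct}.
\]
Our graph will be a Cayley graph of $V$, so it will have $2^{c^2t^2}$ vertices. We have not tried to optimize the constants.

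\subsection{The Basic Identity}

We first work in $\F_q^b$, with a set of vectors that is specified by their supports. Graphs of this type were used by Razborov \cite{Razborov} and by Huang and Sudakov \cite{HS} to separate chromatic number from rank. Our supports will be those of a binary linear code in which no nonzero word covers another. Such codes are called intersecting, and the random choice that produces them is standard \cite{CL}.

\begin{lemma}\label{lem:identity}
There exist a set $C \subseteq \F_q^b \setminus \{0\}$, a list of $L \le 2^{42c}$ subspaces $U_1,\ldots,U_L \subseteq \F_q^b$ of dimension greater than $c$, signs $\eps_1,\ldots,\eps_L$, and a positive semidefinite function $\varphi$ on $\F_q^b$ such that:
\begin{enumerate}
\item[(a)] $\sum_j \eps_j \one_{U_j} = \one_{\{0\}} + f$ for a function $f$ that vanishes outside $C$;
\item[(b)] for each $z \in C$ there is at most one index $j$ with $z \in U_j$;
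\item[(c)] $\varphi(z) = -1$ for all $z \in C$, and $\varphi(0) \le 2^{7c}q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $v_1,\ldots,v_b \in \F_2^{7c}$ independently and uniformly. For $u \in \F_2^{7c}$ let
\[
w(u) = \{i \in [b] : u \cdot v_i = 1\}.
\]
Distinct nonzero vectors $u,u'$ are linearly independent, so $w(u) \subseteq w(u')$ has probability $(3/4)^b$. As $4^{7c}(3/4)^{35c} = (243/256)^{7c} < 1$, we can fix the $v_i$ so that
\begin{equation}\label{eq:antichain}
w(u) \not\subseteq w(u') \quad \text{for all distinct nonzero } u,u'.
\end{equation}
In particular $w(u) \ne \emptyset$ for $u \ne 0$. Define
\[
C = \{z \in \F_q^b : \supp z = w(u) \text{ for some } u \ne 0\}.
\]

The set $[b]$ has at most $(eb/c)^c = (35e)^c < 2^{7c}$ subsets of size at most $c$. Hence some $s \in \F_2^{7c}$ is not a sum of $c$ or fewer of the $v_i$, the empty sum included. For $R \subseteq [b]$, let $\F_q^R$ denote the space of vectors supported in $R$. Our list has one entry for each pair $(u,R)$ with $R \subseteq w(u)$ and $|R| > c$. This entry is the subspace $\F_q^R$, with sign $(-1)^{s \cdot u + |R|}$. There are at most $2^{7c}2^b = 2^{42c}$ entries.

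To prove (a), suppose first that $|R| \le c$. Then $s$ is outside the span of $\{v_i : i \in R\}$, so some $u_0$ satisfies $u_0 \cdot s = 1$ and $u_0 \cdot v_i = 0$ for all $i \in R$. Pairing $u$ with $u + u_0$ shows that
\[
\sum_{u \,:\, R \subseteq w(u)} (-1)^{s \cdot u} = 0.
\]
We may therefore drop the restriction $|R| > c$ from the signed sum, and we obtain
\[
\sum_j \eps_j \one_{U_j}(z) = \sum_u (-1)^{s \cdot u} \sum_{R \,:\, \supp z \subseteq R \subseteq w(u)} (-1)^{|R|}.
\]
The inner sum is zero unless $\supp z = w(u)$. So the whole expression equals $1$ at $z = 0$ and vanishes outside $C \cup \{0\}$.

For (b), let $\supp z = w(u')$ with $u' \ne 0$. If $z$ lies in the entry indexed by $(u,R)$, then $w(u') \subseteq R \subseteq w(u)$. By (\ref{eq:antichain}) this forces $u = u'$ and $R = w(u')$.

For (c), choose $i(u) \in w(u)$ for each $u \ne 0$, and let
\[
\psi_u = q\,\one_{\F_q^{w(u) \setminus \{i(u)\}}} - \one_{\F_q^{w(u)}}, \qquad \varphi = \sum_{u \ne 0} \psi_u.
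\]
The matrix $(\psi_u(x-y))$ is a tensor product of $b$ matrices of size $q \times q$. The factor is $qI - J$ in coordinate $i(u)$, is $J$ in the other coordinates of $w(u)$, and is $I$ elsewhere. Hence $\varphi$ is positive semidefinite, and $\varphi(0) = (2^{7c}-1)(q-1)$. Finally, if $\supp z = w(u')$ with $u' \ne 0$, then $\psi_{u'}(z) = -1$, while (\ref{eq:antichain}) gives $\psi_u(z) = 0$ for all other $u$.
\end{proof}

\subsection{Iterating the Identity}\label{sec:tree}

We apply Lemma~\ref{lem:identity} along a rooted tree whose nodes are words over $[L]$. Each node $p$ carries an integer $d(p)$. The root is the empty word $\emptyset$, with $d(\emptyset) = ct$. If $d(p) \ge 3b + c = 106c$, then $p$ is \emph{internal} and has children $pj$ for $j \in [L]$, with
\[
d(pj) = d(p) - \dim U_j.
\]
Otherwise $p$ is a leaf. The number $d(p)$ stays positive and drops by more than $c$ at each step. So all words have length less than $t$, and the number of nodes is at most $2^{42ct} = q^{42}$.

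Let $\mathcal{T}$ be the set of internal nodes. For a node $p$, let $\mathcal{T}(p)$ be the set of internal nodes that have $p$ as a prefix. Here every word counts as a prefix of itself. The \emph{weight} of $p \in \mathcal{T}$ is $\mu(p) = d(p) - 3b$. We have
\begin{equation}\label{eq:weights}
\mu(p) \ge c, \qquad \text{and} \qquad \mu(pj) \le \mu(p) - c \ \text{ if } pj \in \mathcal{T}.
\end{equation}

Next we assign to each node $p$ a subspace $K_p \subseteq V$ of codimension $d(p)$, starting with $K_\emptyset = \{0\}$. Suppose that $p$ is internal and $K_p$ has been defined. Choose an injective linear map
\[
\iota_p : \F_q^b \to V/K_p,
\]
and let $W_p \subseteq V$ be the preimage of its image. Reducing modulo $K_p$ and inverting $\iota_p$ gives a surjective linear map $\pi_p : W_p \to \F_q^b$ with kernel $K_p$. We set
\[
K_{pj} = \pi_p^{-1}(U_j), \qquad C_p = \pi_p^{-1}(C).
\]
Thus $K_p \subseteq K_{pj} \subseteq W_p$ and $C_p \subseteq W_p \setminus K_p$.

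\begin{definition}
The graph $X_{c,t}$ has vertex set $V$, with $x \sim y$ if and only if $x - y \in C_p$ for some $p \in \mathcal{T}$.
\end{definition}

Since $V$ has characteristic two and no $C_p$ contains $0$, this is a simple graph. It depends on the maps $\iota_p$, which we will fix in Section~\ref{sec:general}. The next lemma holds however they are chosen.

\begin{lemma}\label{lem:value}
The graph $X_{c,t}$ has a signed representation of value at most $q^{127c}$.
\end{lemma}

\begin{proof}
Composing Lemma~\ref{lem:identity}(a) with $\pi_p$, we get for each $p \in \mathcal{T}$ an identity
\[
\sum_j \eps_j \one_{K_{pj}} = \one_{K_p} + f_p
\]
on $V$, where $f_p$ vanishes outside $C_p$. Let $\eps_p$ be the product of the signs of the letters of $p$. Multiply the identity by $\eps_p$ and sum over $\mathcal{T}$. The terms for internal nodes other than the root cancel, leaving
\[
\sum_{p \text{ a leaf}} \eps_p \one_{K_p} = \one_{\{0\}} + \sum_{p \in \mathcal{T}} \eps_p f_p.
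\]
Evaluated at $x - y$, the right side is $1$ if $x = y$ and is $0$ if $x \not\simeq y$. Hence the quotient maps $V \to V/K_p$ of the leaves, with the signs $\eps_p$, form a signed representation. It has $N \le q^{42}$, and we can take $Q = q^{106c}$. Its value is at most $q^{84 + 106c} \le q^{127c}$, because $c \ge 4$.
\end{proof}

\subsection{General Position}\label{sec:general}

We say that $p \in \mathcal{T}$ is \emph{active} at $z \in V$ if $z \in W_p \setminus K_p$. For a random choice of the maps, being active imposes about $\mu(p)$ linear conditions on $z$. The next lemma says that no vector satisfies more such conditions than a dimension count allows, in any subtree.

\begin{lemma}\label{lem:general}
The maps $\iota_p$ can be chosen so that, for all $z \in V$ and $p \in \mathcal{T}$,
\begin{equation}\label{eq:general}
\sum_{\substack{a \in \mathcal{T}(p) \\ a \text{ active at } z}} \mu(a) \le \mu(p).
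\end{equation}
\end{lemma}

\begin{proof}
Working down from the root, choose each $\iota_p$ uniformly among the injective linear maps into $V/K_p$, with fresh randomness at each node. The tree and its weights do not depend on these choices.

If (\ref{eq:general}) fails for $p$, then there is a set $A \subseteq \mathcal{T}(p)$ with $\sum_{a \in A} \mu(a) > \mu(p)$ whose members are all active at one vector. By (\ref{eq:weights}), such a set has $|A| \ge 2$. We fix $p$ and $A$ and bound the probability of this event.

Condition on the maps at the proper prefixes of $p$. These determine $K_p$. For $a \in \mathcal{T}(p)$ we have $K_p \subseteq K_a \subseteq W_a$, so whether $a$ is active at $z$ depends only on the coset $z + K_p$. Fix one of these $q^{\mu(p) + 3b}$ cosets, and reveal the maps in $\mathcal{T}(p)$ in order of word length. When we reach $a$, the space $K_a$ is known. If $z \in K_a$, then $a$ is not active. Otherwise $a$ is active with conditional probability
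\[
\frac{q^b - 1}{q^{d(a)} - 1} \le q^{b - d(a)} = q^{-\mu(a) - 2b}.
\]
Multiplying these bounds and summing over the cosets, we find that the event has probability at most
\[
q^{\mu(p) + 3b} \prod_{a \in A} q^{-\mu(a) - 2b} \le q^{-b(2|A| - 3)}.
\]

There are at most $q^{42(m+1)}$ pairs $(p,A)$ with $|A| = m$. Since $b \ge 140$, the probability that (\ref{eq:general}) fails anywhere is at most
\[
\sum_{m \ge 2} q^{42(m+1) - 140(2m-3)} = \sum_{m \ge 2} q^{462 - 238m} \le 2q^{-14} < 1. \qedhere
\]
\end{proof}

From now on, $X_{c,t}$ is defined using maps that satisfy (\ref{eq:general}).

\section{Lov\'{a}sz $\vartheta$}\label{sec:theta}

For $p \in \mathcal{T}$, let $\varphi_p : V \to \mathbb{R}$ be equal to $\varphi \circ \pi_p$ on $W_p$ and to zero elsewhere. This function is positive semidefinite and equals $-1$ on $C_p$. The product $\prod_{p \in \mathcal{T}} (1 + \varphi_p)$ therefore gives a feasible solution of (\ref{eq:bartheta}), but its value at $0$ is far too large. We keep only some terms of its expansion.

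\begin{definition}
A set $A \subseteq \mathcal{T}$ is \emph{sparse} if $c\,|A \cap \mathcal{T}(p)| \le \mu(p)$ for all $p \in \mathcal{T}$. We define
\[
\Phi = \sum_{A \text{ sparse}} \ \prod_{a \in A} \varphi_a.
\]
\end{definition}

Subsets of sparse sets are sparse. The condition at the root shows that a sparse set has fewer than $t$ elements, and this will make $\Phi(0)$ small. To see that $\Phi$ still vanishes on each $C_p$, we need to know that $p$ can be added to any sparse set that contributes there.

\begin{lemma}\label{lem:toggle}
Let $p \in \mathcal{T}$ and $z \in C_p$. If $A$ is sparse and $z \in W_a$ for all $a \in A$, then $A \cup \{p\}$ is sparse.
\end{lemma}

\begin{proof}
In this proof ``active'' means active at $z$. The node $p$ is active. We make three observations.

First, no active node is a proper prefix of another active node. Otherwise (\ref{eq:general}) would fail at the shorter of the two, since weights are positive.

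Second, every $a \in A$ has an active prefix. To see this, let $a'$ be the shortest prefix of $a$ with $z \in W_{a'}$. If $a'$ is the root, then it is active because $z \ne 0$. Otherwise let $a''$ be its parent. We have $K_{a'} \subseteq W_{a''}$ and $z \notin W_{a''}$, so $a'$ is again active.

Third, we claim that
\begin{equation}\label{eq:slack}
c\,|(A \cup \{p\}) \cap \mathcal{T}(p)| \le \mu(p).
\end{equation}
Consider any $a \in A \cap \mathcal{T}(pj)$. Among the prefixes of $a$ that lie in $\mathcal{T}(pj)$, let $a'$ be the shortest one with $z \in W_{a'}$. By the first observation $a'$ is not active, so $z \in K_{a'}$. It follows that $z \in W_{a''}$ for the parent $a''$ of $a'$, and the minimality of $a'$ forces $a' = pj$. Thus $z \in K_{pj}$, which means that $\pi_p(z) \in U_j$. As $\pi_p(z) \in C$, Lemma~\ref{lem:identity}(b) allows at most one such $j$. So $(A \setminus \{p\}) \cap \mathcal{T}(p)$ is either empty or contained in $\mathcal{T}(pj)$ for a single internal child $pj$. The left side of (\ref{eq:slack}) is $c$ in the first case and at most $c + \mu(pj)$ in the second. The claim now follows from (\ref{eq:weights}).

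Put $A' = A \cup \{p\}$. Adding $p$ affects the sparsity condition only at prefixes of $p$. By the first observation, the only active prefix of $p$ is $p$ itself. Together with (\ref{eq:slack}), this shows that
\[
c\,|A' \cap \mathcal{T}(a)| \le \mu(a) \quad \text{for every active node } a.
\]
Now let $p'$ be any prefix of $p$. Each element of $A' \cap \mathcal{T}(p')$ has an active prefix $a$, and one of $a$ and $p'$ is a prefix of the other. The node $a$ cannot be a proper prefix of $p'$, as it would then be a proper prefix of $p$. Hence $a \in \mathcal{T}(p')$. Using (\ref{eq:general}), we conclude that
\[
c\,|A' \cap \mathcal{T}(p')| \le \sum_{\substack{a \in \mathcal{T}(p') \\ a \text{ active}}} c\,|A' \cap \mathcal{T}(a)| \le \sum_{\substack{a \in \mathcal{T}(p') \\ a \text{ active}}} \mu(a) \le \mu(p'). \qedhere
\]
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{thm:main}
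Let $c \ge 4$ and $t \ge 106$ be integers, and let $n = 2^{c^2t^2}$. The Cayley graph $X_{c,t}$ has $n$ vertices, satisfies
\[
\bartheta(X_{c,t}) \le n^{50/c},
\]
and has a signed representation of value at most $n^{127/t}$.
\end{theorem}

\begin{proof}
Since $n = q^{ct}$, the last assertion is Lemma~\ref{lem:value}. To bound $\bartheta$, we show that the matrix $M_{xy} = \Phi(x-y)$ is feasible for (\ref{eq:bartheta}).

The empty set contributes the constant function $1$ to $\Phi$. Every other term is a product of positive semidefinite functions. Hence $M \succeq J$.

Suppose that $x \sim y$, so that $z = x - y$ lies in some $C_p$. A sparse set $A$ can contribute to $\Phi(z)$ only if $z \in W_a$ for all $a \in A$. By Lemma~\ref{lem:toggle}, the sparse sets with this property split into pairs $A$, $A \cup \{p\}$ with $p \notin A$. Because $\varphi_p(z) = -1$, the two terms of each pair cancel. Thus $M_{xy} = 0$.

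Finally, $|\mathcal{T}| \le q^{42}$ and $0 \le \varphi_a(0) \le 2^{7c}q \le q^8$ for all $a$. Sparse sets have fewer than $t$ elements, so the common diagonal entry of $M$ is
\[
\Phi(0) \le \sum_{m < t} (q^{42} \cdot q^8)^m \le q^{50t} = n^{50/c}. \qedhere
\]
\end{proof}

Balancing the two exponents gives graphs of every order.

\begin{cor}\label{cor:alln}
There is a function $k(n) = 2^{O((\log n)^{3/4})}$ with the following property. For each $n \ge 2$ there is a graph $X_n$ on $n$ vertices that satisfies $\bartheta(X_n) \le k(n)$ and has a signed representation of value at most $k(n)$.
\end{cor}

\begin{proof}
Let $c = t = \max\{106, \lceil (\log n)^{1/4} \rceil\}$ and $k(n) = 2^{127t^3}$. The graph $X_{t,t}$ has $2^{t^4} \ge n$ vertices, and both bounds in Theorem~\ref{thm:main} are at most $k(n)$. Both are inherited by induced subgraphs, so we may take $X_n$ to be any induced subgraph on $n$ vertices.
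\end{proof}

\section{Quantum Parameters}\label{sec:parameters}

In this section, $X_n$ and $k(n)$ are as in Corollary~\ref{cor:alln}.

\subsection{Quantum Chromatic Number}

We begin with the worst case of the first inequality in (\ref{eq:MR}).

\begin{theorem}\label{thm:chromatic}
We have $\bartheta(X_n) \le k(n)$, while $\xi_f(X_n)$, $\chi_{qc}(X_n)$ and $\chi_q(X_n)$ are all at least $n/k(n)$. Consequently,
\[
\max_{|V(X)| = n} \frac{\chi_q(X)}{\bartheta(X)} = n^{1 - o(1)},
\]
and the same holds with $\xi_f$ or $\chi_{qc}$ in place of $\chi_q$.
\end{theorem}

\begin{proof}
The signed representation gives a real matrix of rank at most $k(n)$ that fits $X_n$. The lower bounds follow from Lemma~\ref{lem:rank} and $\chi_{qc} \le \chi_q$. The maximum is therefore at least $n/k(n)^2$. It is at most $n$, since $\chi_q \le n$ and $\bartheta \ge 1$.
\end{proof}

If we ask only for $n^{1-\eps}$ colors, then $\bartheta$ can be made smaller still.

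\begin{cor}\label{cor:fixed}
For each $0 < \eps < 1$ there are Cayley graphs $X$ with arbitrarily large order $n$ such that
\[
\bartheta(X) \le 2^{O(\sqrt{\log n}/\eps)} \qquad \text{and} \qquad \chi_q(X) \ge \chi_{qc}(X) \ge n^{1-\eps}.
\]
\end{cor}

\begin{proof}
Fix $t = \lceil 127/\eps \rceil$ in Theorem~\ref{thm:main} and let $c$ grow. We have $n^{50/c} = 2^{50t\sqrt{\log n}}$ and $n^{127/t} \le n^\eps$. Now apply Lemma~\ref{lem:rank}.
\end{proof}

\subsection{Quantum Independence Number and Zero-Error Capacity}

The same graphs settle the exponent for the second inequality in (\ref{eq:MR}), and for the stronger bound $\Theta^* \le \vartheta$.

\begin{theorem}\label{thm:capacity}
We have $\alpha_q(X_n) \le c_0^*(X_n) \le \Theta^*(X_n) \le k(n)$, while $\vartheta(X_n) \ge n/k(n)$. Consequently,
\[
\max_{|V(X)| = n} \frac{\vartheta(X)}{\Theta^*(X)} = n^{1 - o(1)},
\]
and the same holds with $\alpha_q$ or $c_0^*$ in place of $\Theta^*$.
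\end{theorem}

\begin{proof}
The upper bounds follow from (\ref{eq:chain}) and Lemma~\ref{lem:capacity}, and the lower bound follows from (\ref{eq:product}). No ratio can exceed $n$, since $\vartheta \le n$ and $\alpha_q \ge 1$.
\end{proof}

Alon \cite{Alon} showed that a graph and its complement can both have Shannon capacity $n^{o(1)}$, so that two poor channels can combine into a good one. His upper bounds use ranks over two different finite fields, and they do not apply to $\Theta^*$. Our graphs show that the phenomenon persists when the individual channels are assisted by entanglement.

\begin{cor}\label{cor:union}
Both $\Theta^*(X_n)$ and $\Theta^*(\overline{X_n})$ are at most $k(n)$. On the other hand, $\alpha(X_n \boxtimes \overline{X_n}) \ge n$, and the disjoint union of $X_n$ and $\overline{X_n}$ has unassisted Shannon capacity at least $\sqrt{2n}$.
\end{cor}

\begin{proof}
The first claim follows from Theorem~\ref{thm:capacity} and $\Theta^*(\overline{X_n}) \le \bartheta(X_n)$. For the rest we argue as in \cite{Alon}. Write $\bar{x}$ for the copy of $x$ in $\overline{X_n}$. The $n$ pairs $(x,\bar{x})$ are independent in $X_n \boxtimes \overline{X_n}$. Together with the pairs $(\bar{x},x)$, they form an independent set of size $2n$ in the strong square of the disjoint union.
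\end{proof}

\subsection{Relation to Other Parameters}

Requiring the entries of $M$ to be nonnegative in (\ref{eq:bartheta}) defines Szegedy's number $\bartheta^+(X)$. The same requirement on $Y$ in (\ref{eq:theta}) defines Schrijver's number $\vartheta^-(X)$. Cubitt et al.\ \cite{CMRSSW} sharpened (\ref{eq:MR}) to $\bartheta^+ \le \chi_q$ and $c_0^* \le \vartheta^-$. These bounds also lose a factor $n^{1-o(1)}$ on our graphs.

\begin{cor}
We have $\bartheta^+(X_n) \le k(n)^2$ and $\vartheta^-(X_n) \ge n/k(n)^2$.
\end{cor}

\begin{proof}
Let $M$ be feasible for (\ref{eq:bartheta}) with $\lambda \le k(n)$, and let $\circ$ denote the entrywise product. The matrix $M \circ M$ is nonnegative, vanishes on edges, and has diagonal entries $\lambda^2$. Moreover,
\[
M \circ M - J = 2(M - J) + (M - J) \circ (M - J) \succeq 0.
\]
This proves the first bound. For the second, take $Y = (M \circ M)/(n\lambda^2)$.
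\end{proof}

The \emph{inertia bound} of $X$ is the least number of nonnegative eigenvalues of a real symmetric matrix supported on the edges of $X$. Kwan and Wigderson \cite{KW} showed that it can be polynomially larger than $\vartheta$, and Ihringer \cite{Ihringer} showed that it can be smaller by a factor of order $n^{1/4}$. In the latter direction we obtain the optimal exponent.

\begin{cor}
The inertia bound of $X_n$ is at most $k(n)$, and so is its Haemers bound over every field. Each of these is smaller than $\vartheta(X_n)$ by a factor $n^{1-o(1)}$.
\end{cor}

\begin{proof}
The matrix $B$ of the signed representation fits $X_n$ and has rank at most $k(n)$ over every field. The real symmetric matrix $B - I$ is supported on the edges, and it has eigenvalue $-1$ with multiplicity at least $n - k(n)$.
\end{proof}

\section{Concluding Remarks}

Allowing entanglement brings the chromatic and independence numbers closer to the Lov\'{a}sz bound, and sometimes closes the gap entirely. We have shown that in the worst case it does not change the exponent of the gap. This remains true for commuting operator colorings, and for zero-error codes that use arbitrary finite-dimensional entangled states and arbitrarily many channel uses.

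\subsection{Open Questions}

Our ratio is $n/2^{O((\log n)^{3/4})}$, and we have not determined the correct lower order factor. Can $k(n)$ be taken to be $2^{O(\sqrt{\log n})}$, as in Feige's classical theorem, or even a power of $\log n$?

In Corollary~\ref{cor:fixed}, the value of $\bartheta$ still grows with $n$. Are there graphs with $\bartheta$ bounded by a constant and $\chi_q \ge n^\delta$ for a fixed $\delta > 0$?

The maps $\iota_p$ are random, although we use only property (\ref{eq:general}) of them. It would be interesting to have a fully explicit construction. Finally, our lower bound on $\chi_q$ is easy to verify once the matrix $B$ is given, but we do not know how to find such a matrix efficiently from the graph alone. Is there a natural lower bound on $\chi_q$, computable in polynomial time, that takes the value $n^{1-o(1)}$ on our graphs?

\end{document}
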